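# The speed of rank-dependent branching Brownian motion: a short proof by smoothing the maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groisman and Soprano-Loto showed that their rank-dependent branching-selection systems have speed $v_N\to\sqrt2$ when the population size $N$ is conserved, and speed $\sqrt2$ when the population grows. We give a short, self-contained proof under weaker hypotheses. We apply the generator to a Gaussian smoothing of the maximum, and the constant $\sqrt2$ comes from the arithmetic–geometric mean inequality.

## 1. Introduction

### The model

Let $b:[0,1]\to[0,\infty)$, and let $D$ be the distribution function of a probability measure on $\{-\infty\}\cup[0,1)$. Thus $D(0-)=D(-\infty)$ and $D(1-)=1$.

The $(b,D)$-branching Brownian motion (BBM) of [GS] starts from $N$ particles with arbitrary random positions $X_0\in\mathbb R^N$. Particles move as independent standard Brownian motions. When there are $n$ particles, the $j$-th from the left, $2\le j\le n$, splits in two at rate $b(\frac{j-1}{n-1})$. At that instant the $i$-th from the left, $i<j$, is killed with probability
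$$D\big(\tfrac{i}{j-1}-\big)-D\big(\tfrac{i-1}{j-1}-\big),$$
and nobody is killed with probability $D(-\infty)$.

The leftmost particle has nobody to kill, so it needs a convention. We let it split, without killing, at a rate $\beta_n\in[0,1]$. If $D(-\infty)=0$ we take $\beta_n=0$, so that the population is conserved, as stipulated in [GS, §1.1]. If $D(-\infty)>0$ we require only $\beta_1>0$, so that a lone particle eventually splits. The remark at the end covers the other natural convention.

Write $X_t$ for the configuration at time $t$, $N_t$ for its size, and $M_t$ for the position of its rightmost particle.

**Theorem.** *Assume that $b\le1$ and $\lim_{x\uparrow1}b(x)=b(1)=1$.*

1. *If $D(-\infty)=0$ and $N\ge2$, then $M_t/t\to v_N$ almost surely, where $v_N\in[1/\sqrt{2\pi},\sqrt2]$ is deterministic and does not depend on $X_0$. Moreover, $v_N\to\sqrt2$ as $N\to\infty$.*
2. *If $D(-\infty)>0$, then $M_t/t\to\sqrt2$ almost surely, for every $N\ge1$.*

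*In both cases $(M_t-M_0)/t$ converges in $L^1$ to the same limit. Hence so does $M_t/t$ whenever $\mathbb E|M_0|<\infty$.*

This contains [GS, Theorem 1.1], which assumes $x^k\le b(x)\le1$ and $x^k\le D(x)$ on $[0,1]$ for some $k$. Our two provisos are implicit there, and both are necessary. A conserved single particle is a Brownian motion and has speed $0$. If $M_0$ is not integrable, then neither is $M_t$.

### Previous work

For ordinary BBM the speed $\sqrt2$ is classical; see [McK]. Groisman, Jonckheere and Martínez [GJM] treated the case $b(x)=D(x)=x$.

The proof of the general case in [GS] compares the process with an auxiliary particle system. For that system it establishes propagation of chaos, a hydrodynamic limit, a stationary law and monotonicity of spacings. It then invokes the convergence of solutions of the F-KPP equation to the minimal travelling wave.

The shortest argument I know for a result of this type is that of Mercer [M2, Theorem 2], who credits the idea to P. de Lambert des Granges. It treats a related model of fixed size, in which a top fraction of the particles is never killed, by sandwiching it between two $N$-BBMs. This also gives the $(\log N)^{-2}$ correction to the speed, which we do not address. However, it takes the speed of $N$-BBM as an input, and the convergence of that speed to $\sqrt2$ is itself a case of part 1. The input is derived in [M1, Appendix] from the Brunet–Derrida asymptotics for branching random walks with selection. These go back to Bérard and Gouéré [BG] and rest on survival estimates for killed branching random walks.

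### What is new

The new step is Proposition 3, a drift inequality that holds at every configuration. It gives the positivity of $v_N$, the limit $v_N\to\sqrt2$ and the lower bound in part 2.

The proof uses no auxiliary particle system, no PDE and no known speed, not even that of ordinary BBM. Beyond elementary probability, it needs only Itô's formula, Doob's inequality and, for the existence of $v_N$, Kingman's theorem. As by-products, the polynomial lower bounds on $b$ and $D$ disappear, and $v_N>0$ improves to $v_N\ge1/\sqrt{2\pi}$.

Several ingredients are borrowed. The Gaussian-smoothed maximum and the formula for its Laplacian are standard in online learning [ALST, §4.1], where the hazard rate of the noise also plays a role [ALT]. Balancing diffusion against reproduction by the arithmetic–geometric mean inequality recalls the variational principle for fronts in [BD]. The upper bound is the classical exponential first-moment bound. The subadditivity argument follows [BG, DR].

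## 2. The generator and the upper bound

From now on we rank particles **from the right**, so a configuration is $x=(x_1\ge\dots\ge x_n)$. For $1\le r<s\le n+1$, let $x^{rs}$ be obtained from $x$ by duplicating $x_r$ and deleting $x_s$. The value $s=n+1$ means that nothing is deleted. Let $q_n(r,s)$ be the rate of this transition.

We use two properties of the rates. First,
$$\sum_s q_n(r,s)\le1,\qquad\text{with equality if } r=1 \text{ and } n\ge2. \tag{1}$$
Second, for fixed $r\le\ell$ and all $n>\ell$, the killing probabilities telescope to give
$$\lambda_n(r,\ell):=\sum_{s>\ell}q_n(r,s)=b\Big(\frac{n-r}{n-1}\Big)\,D\Big(\frac{n-\ell}{n-r}-\Big)\xrightarrow[n\to\infty]{}1. \tag{2}$$

By (1), $N_t$ is dominated by a rate-one Yule process $Y_t$ with $Y_0=N$. In particular there is no explosion. Since $e^{-t}Y_t$ is a nonnegative martingale, it is almost surely bounded and has mean $N$. Therefore
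$$\log N_t=O(t)\ \text{ a.s.},\qquad \mathbb E\log N_t\le t+\log N. \tag{3}$$

Let $f$ be a function of configurations that is symmetric and $C^2$ on each $\mathbb R^n$. Put
$$\delta_{rs}f(x)=f(x^{rs})-f(x),\qquad Lf=\tfrac12\Delta f+\sum_{r<s}q_n(r,s)\,\delta_{rs}f .$$

**Lemma 1.** *Suppose that $\Gamma f:=|\nabla f|^2+\sum_{r<s}q_n(r,s)(\delta_{rs}f)^2\le C$ for all $n$ and $x$. Then*
$$f(X_t)=f(X_0)+\int_0^tLf(X_u)\,du+\xi^f_t,$$
*where $\mathbb E(\xi^f_t)^2\le Ct$ and $\xi^f_t/t\to0$ almost surely.*

*Proof.* Apply Itô's formula between jumps and compensate the jumps. This shows that $\xi^f$ is a local martingale started at $0$, with predictable quadratic variation $\int_0^t\Gamma f(X_u)\,du\le Ct$. It is therefore a martingale with $\mathbb E(\xi_t^f)^2\le Ct$. Doob's inequality gives
$$\mathbb E\sup_{t\le2^{j+1}}(2^{-j}\xi^f_t)^2\le8C\,2^{-j}.$$
This is summable in $j$, so $\xi^f_t/t\to0$ almost surely. ∎

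For the upper bound, take
$$\Psi(x)=\tfrac1{\sqrt2}\log\sum_{i=1}^n e^{\sqrt2x_i}.$$
The numbers $p_i=\partial_i\Psi=e^{\sqrt2x_i}/\sum_je^{\sqrt2x_j}$ are nonincreasing in $i$ and sum to $1$. With $p_{n+1}=0$,
$$\tfrac12\Delta\Psi=\tfrac1{\sqrt2}\sum_ip_i(1-p_i)\le\tfrac1{\sqrt2},\qquad 0\le\delta_{rs}\Psi=\tfrac1{\sqrt2}\log(1+p_r-p_s)\le\tfrac{p_r}{\sqrt2}.$$
Using (1), we obtain
$$L\Psi\le\sqrt2,\qquad\Gamma\Psi\le\tfrac32,\qquad x_1\le\Psi(x)\le x_1+\log n. \tag{4}$$

## 3. The smoothed maximum

Let $Z_1,Z_2,\dots$ be independent standard normal variables, with density $\varphi$ and distribution function $F$. They serve only to define a deterministic function, and we write $\mathsf P,\mathsf E$ for their probability and expectation. For $\sigma>0$ set
$$\Phi(x)=\mathsf E\max_{i\le n}\,(x_i+\sigma Z_i).$$
The standard bound $\mathsf E\max_{i\le n}Z_i\le\sqrt{2\log n}$ gives
$$x_1\le\Phi(x)\le x_1+\sigma\sqrt{2\log n}. \tag{5}$$

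Let $I$ be the almost surely unique index attaining the maximum, and let $W=Z_I$ be the winner's noise. If $j\le I$, then $x_j\ge x_I$, and yet $I$ wins. Hence
$$W\ge Z_j\quad\text{for all }j\le I.\qquad\text{In particular, }W\ge Z_1. \tag{6}$$

Finally, put
$$R(z)=\frac{F(z)(1-F(z))}{\varphi(z)}.$$
This function is even, positive and continuous. The Gaussian tail estimate $1-F(z)\sim\varphi(z)/z$ shows that $|z|R(z)\to1$ as $|z|\to\infty$. In particular, $K:=\sigma\sup R$ is finite.

The next lemma shows that diffusion contributes $\mathsf EW/(2\sigma)$ to $L\Phi$, while branching at rate one without killing would contribute $\sigma\mathsf ER(W)$. The speed comes from the inequality $\frac z{2\sigma}+\frac\sigma z\ge\sqrt2$ for $z>0$.

**Lemma 2.**

(a) *$\Phi$ is smooth, $|\nabla\Phi|\le1$, and $\Delta\Phi=\mathsf EW/\sigma\ge0$.*

(b) *Let $g_i=\sigma\,\mathsf E[R(W);\,I=i]$ for $i\le n$, and let $g_{n+1}=0$. For $r<s$,*
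$$0\le g_r-g_s\le\delta_{rs}\Phi\le g_r .$$

*Proof.* (a) $\Phi$ is the convolution of a Lipschitz function with a Gaussian density, so it is smooth. We have $\partial_i\Phi=\mathsf P(I=i)$, whence $|\nabla\Phi|\le1$. Differentiating
$$\mathsf P(I=i)=\int_{\{y:\ y_i=\max_jy_j\}}\ \prod_j\frac1\sigma\,\varphi\Big(\frac{y_j-x_j}\sigma\Big)\,dy$$
with respect to $x_i$ gives $\partial_i^2\Phi=\mathsf E[Z_i;\,I=i]/\sigma$. Summing over $i$ gives the formula for $\Delta\Phi$. By (6), $\mathsf EW\ge\mathsf EZ_1=0$.

(b) Let $F_i(y)=F((y-x_i)/\sigma)$ for $i\le n$, and let $F_{n+1}=1$. The perturbed maximum has distribution function $H=F_1\cdots F_n$. Since $\mathsf P(I=i\mid Z_i=z)=H(x_i+\sigma z)/F(z)$,
$$g_i=\sigma\int(1-F(z))\,H(x_i+\sigma z)\,dz=\int H\,(1-F_i)\,dy .$$
The last expression for $g_i$ also holds for $i=n+1$.

The transition $x\to x^{rs}$ replaces $H$ by $HF_r/F_s$. Writing the difference of the two means in terms of distribution functions, we get
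$$\delta_{rs}\Phi=\int H\,(1-F_r/F_s)\,dy .$$
Since $0<F_r\le F_s\le1$,
$$0\le F_s-F_r\le1-F_r/F_s\le1-F_r.$$
Multiply by $H$ and integrate. ∎

The $g_i$ are thus nonincreasing, and their sum is at most $K$. Together with (1), Lemma 2 gives
$$g_s\le K/s,\qquad L\Phi\ge0,\qquad\Gamma\Phi\le1+K^2. \tag{7}$$

**Proposition 3.**

(a) *If $\sigma^2=\frac12$, then $L\Phi\ge1/\sqrt{2\pi}$ at every configuration with $n\ge2$ particles.*

(b) *For every $c\in(0,\sqrt2)$ there exist $\sigma$ and $n_0$ such that $L\Phi\ge c$ at every configuration with $n\ge n_0$ particles.*

*Proof.* All the increments $\delta_{rs}\Phi$ are nonnegative, so we may discard any of them.

(a) We have $\Phi=\mathsf E[x_I+\sigma W]\le x_1+\sigma^2\Delta\Phi$, that is, $\frac12\Delta\Phi\ge\Phi-x_1$. Each $x^{1s}$ has two particles at $x_1$, so
$$\Phi(x^{1s})\ge x_1+\sigma\,\mathsf E\max(Z_1,Z_2)=x_1+1/\sqrt{2\pi}.$$
By (1), these transitions have total rate $1$. Hence
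$$L\Phi\ge(\Phi-x_1)+\big(x_1+1/\sqrt{2\pi}-\Phi\big)=1/\sqrt{2\pi}.$$

(b) Fix $a\in(c,\sqrt2)$. For all sufficiently large $\sigma$,
$$\frac{|z|}{2\sigma}+\sigma R(z)\ge a\qquad\text{for every }z\in\mathbb R. \tag{8}$$
Indeed, by the arithmetic–geometric mean inequality the left side is at least $\sqrt{2|z|R(z)}$. This exceeds $a$ outside a compact interval that does not depend on $\sigma$. On that interval, $\sigma R\ge a$ once $\sigma$ is large. Fix $\sigma$ so that (8) holds and $a-\frac1{2\sigma}>c$.

Let $m\ge1$ be an integer and let $n>m^2$. Keep only the transitions with $r\le m$ and $s>m^2$. By Lemma 2(b) and (7), they contribute at least
$$\sum_{r\le m}\lambda_n(r,m^2)\Big(g_r-\frac K{m^2}\Big)\ \ge\ \sum_{r\le m}g_r-\varepsilon_{m,n},$$
where
$$\varepsilon_{m,n}=\frac Km+K\sum_{r\le m}\big(1-\lambda_n(r,m^2)\big).$$

For the diffusion term, $W\ge Z_1$ implies $|W|-W\le|Z_1|-Z_1$, so $\mathsf EW\ge\mathsf E|W|-1$. Adding the two contributions,
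$$L\Phi\ \ge\ \mathsf E\Big[\frac{|W|}{2\sigma}+\sigma R(W)\mathbf 1_{\{I\le m\}}\Big]-\frac1{2\sigma}-\varepsilon_{m,n}.$$

The quantity in brackets is nonnegative. On the event $\{\max_{j\le m}Z_j\ge2\sigma a\}$ it is at least $a$: if $I\le m$ this is (8), and if $I>m$ then $W\ge2\sigma a$ by (6). Therefore
$$L\Phi\ \ge\ a-\frac1{2\sigma}-a\,F(2\sigma a)^m-\varepsilon_{m,n}.$$
The right side does not depend on $x$. By (2), it tends to $a-\frac1{2\sigma}>c$ when we let $n\to\infty$ and then $m\to\infty$. ∎

## 4. Proof of the theorem

### Step 1: bounds on the speed

Apply Lemma 1 to $\Phi$ and $\Psi$, using (4), (5) and (7). For every $\sigma>0$,
$$\int_0^tL\Phi(X_u)\,du+\xi^\Phi_t-\sigma\sqrt{2\log N_t}\ \le\ M_t-M_0\ \le\ \sqrt2\,t+\xi^\Psi_t+\log N. \tag{9}$$
By (3) and Lemma 1, it follows that almost surely
$$\liminf_{t\to\infty}L\Phi(X_t)\ \le\ \liminf_{t\to\infty}\frac{M_t}t\ \le\ \limsup_{t\to\infty}\frac{M_t}t\ \le\ \sqrt2. \tag{10}$$

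Since $L\Phi\ge0$, the moment bounds in (3) and Lemma 1, inserted in (9), show that $\{(M_t-M_0)/t:t\ge1\}$ is bounded in $L^2$. This family is therefore uniformly integrable, and the $L^1$ statements follow from the almost sure ones.

### Step 2: growing population

Suppose $D(-\infty)>0$. The size $N_t$ never decreases. Once $N_t\ge2$, the rightmost particle splits without killing at rate $D(-\infty)$. Hence $N_t\to\infty$ almost surely.

By Proposition 3(b), for each $c<\sqrt2$ we can choose $\sigma$ so that the left side of (10) is at least $c$. Letting $c\uparrow\sqrt2$ along a sequence proves part 2.

### Step 3: conserved population

Suppose $D(-\infty)=0$, so that $N_t=N\ge2$. It suffices to show that $M_t/t$ converges almost surely to a constant $v_N$ that does not depend on $X_0$. Indeed, (10) and Proposition 3(a) then give $1/\sqrt{2\pi}\le v_N\le\sqrt2$, while (10) and Proposition 3(b) give $v_N\to\sqrt2$.

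We use Kingman's theorem [K] in the following form. *Let $(\omega_k)_{k\ge1}$ be i.i.d., and let $A_{j,k}=h_{k-j}(\omega_{j+1},\dots,\omega_k)$, $0\le j<k$, be integrable random variables with $A_{0,k}\le A_{0,j}+A_{j,k}$. Then $A_{0,k}/k\to\inf_{i\ge1}\mathbb EA_{0,i}/i$ almost surely.*

Let $Q=\sum_{r<s}q_N(r,s)\ge1$. Construct the process from $X_0$ and the following independent objects:

- Poisson times $\tau_1<\tau_2<\cdots$ of rate $Q$, with $\tau_0=0$;
- i.i.d. pairs $(r_k,s_k)$ with law $q_N/Q$;
- an $N$-dimensional Brownian motion $B$.

Between $\tau_{k-1}$ and $\tau_k$, the particle that had rank $i$ at time $\tau_{k-1}$ follows the increments of $B^i$. Thus $X_{\tau_k}=G_k(X_{\tau_{k-1}})$, where
$$G_k(x)=\big(\operatorname{sort}(x+B_{\tau_k}-B_{\tau_{k-1}})\big)^{r_ks_k}.$$
The maps $G_k$ are i.i.d. Each preserves the coordinatewise order and commutes with adding a constant to all coordinates. This is because translation, sorting and $x\mapsto x^{rs}$ all have these two properties.

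Jumps do not change the maximum. So during $[\tau_{k-1},\tau_k]$ the maximum moves by at most
$$\eta_k=\max_i\ \sup_{\tau_{k-1}\le t\le\tau_k}\big|B^i_t-B^i_{\tau_{k-1}}\big|.$$
The $\eta_k$ are i.i.d. and integrable, so $\eta_k/k\to0$ almost surely.

Let $A_{j,k}$ be the largest coordinate of $G_k\circ\dots\circ G_{j+1}(0,\dots,0)$. Then $|A_{j,k}|\le\eta_{j+1}+\dots+\eta_k$. Moving every particle up to the maximum at step $j$ can only increase later configurations, so $A_{0,k}\le A_{0,j}+A_{j,k}$. By Kingman's theorem, $A_{0,k}/k$ converges almost surely to a finite constant $\gamma$.

Finally, let $\rho=\|X_0\|_\infty$. Comparing $X_0$ with $(-\rho,\dots,-\rho)$ and $(\rho,\dots,\rho)$ gives
$$|M_t-A_{0,k}|\le\rho+\eta_{k+1}\qquad\text{for }\tau_k\le t<\tau_{k+1}.$$
Since $\tau_k/k\to1/Q$, we conclude that $M_t/t\to v_N:=Q\gamma$ almost surely. This proves part 1. ∎

**Remark.** When $D(-\infty)=0$, one could instead let the leftmost particle split at rate $b(0)$ without killing, as in [GS, §4]. If $b(0)=0$, nothing changes. If $b(0)>0$, then $N_t\to\infty$ almost surely, so Steps 1 and 2 apply and part 1 holds with $v_N=\sqrt2$.
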